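\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title[Earring spaces and convex hulls]
{Earring spaces and convex hulls \\ (simply-connected case)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eda proved that the fundamental group of the earring space $E(X,D)$ embeds in the Hawaiian earring group whenever the metric space $X$ is simply connected and locally simply connected. We give a short proof by plane geometry, with no infinitary words and no iterated construction of homotopies. The space $X$ need not be compact, complete or locally path-connected.
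\end{abstract}

\maketitle

\section{Introduction and definitions}

Many one-dimensional wild spaces are determined up to homeomorphism by their fundamental groups \cite{E:spatial}. In \cite{E:wild} Eda carried this phenomenon to higher dimensions by means of the earring space $E(X,D)$, which consists of a space $X$ and a shrinking sequence of circles, one at each point of a countable dense set $D$. His results on these spaces rest on the main theorem of that paper \cite[Theorem 3.2]{E:wild}:
\begin{quote}
If the metric space $X$ is simply connected and locally simply connected, then the map from $E(X,D)$ onto the Hawaiian earring which collapses $X$ is injective on fundamental groups.
\end{quote}
Eda's proof encodes a loop by an infinitary word and constructs a noncrossing pairing of its letters by induction. The null-homotopy is then the limit of infinitely many generations of punctured homotopies, each produced by a further induction.

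The purpose of this paper is to prove the same theorem directly. A loop in $E(X,D)$ has one coordinate in $X$ and one in the Hawaiian earring. Given a null-homotopy of the second coordinate, we move its nontrivial parts into non-overlapping convex subsets of the disk. We then find a null-homotopy of the first coordinate which is constant on each of these sets. The two together form a null-homotopy in $E(X,D)$. We do not repeat the consequences which Eda draws from the theorem, such as the recovery of a locally path-connected $X$ from the group.

We now fix the definitions. The Hawaiian earring $\HH=\bigcup_n C_n$ is the metric one-point union, at a point $o$, of circles $C_n$ whose diameters tend to $0$. For a metric space $X$ and a countable dense subset $D=\{d_1,d_2,\dots\}$, put
\[
E(X,D)=(X\times\{o\})\cup\bigcup_n\,(\{d_n\}\times C_n)\subseteq X\times\HH .
\]
The metric used in \cite{E:wild} is the restriction of the sum of the metrics of the two factors, so this is Eda's space; the product description is also used in \cite{CKKS}. We identify $X$ with $X\times\{o\}$. The collapsing map $\sigma:E(X,D)\to\HH$ is the second projection. All metrics are written $\rho$, except the Euclidean one.

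Let $\BB$ be the closed unit disk and $\Sone$ its boundary. The symbols $\Int$ and $\partial$ refer to the plane. A loop is a continuous map on $\Sone$, and it is null-homotopic when it extends continuously over $\BB$. We call $X$ {\it locally simply connected} if every neighborhood $U$ of a point $y$ contains a neighborhood of $y$ in which all loops based at $y$ are null-homotopic in $U$. The other usual versions of this notion imply this one. The {\it size} of a map is the diameter of its image. A family of maps is {\it null} if, for each $\vep>0$, only finitely many members have size greater than $\vep$.

\begin{rmk}
Apart from \cite{E:wild}, the closest work we know is that of Brazas and Kent. They prove an injectivity theorem of the same kind for maps between disjointly tree-graded spaces \cite[Theorem 1.4]{BK}, by way of a many-step proof that essential loops are detected by finitely many pieces \cite[Theorem 1.1]{BK}. Their spaces are locally path-connected and have pairwise disjoint pieces. We do not use these results.

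Several ideas below are old. Our convex sets are a geometric form of the noncrossing pairings of Cannon and Conner \cite{CC}, and it was Eda who used such pairings to control a homotopy in $X$. Chords, convex hulls, laminations and gaps are standard tools, for which we follow Thurston \cite{T}; compare also \cite{BK}. Altering a singular disk on the components of a preimage, and filling a null family of holes, are familiar in wild topology; see for instance \cite{CCZ,FZ}. Our contribution is the way these are combined.
\end{rmk}

\section{Chords and convex hulls}

A {\it chord} is a segment $[a,b]$ with $a,b\in\Sone$, where $a=b$ is allowed. Two chords {\it cross} if their ends are four distinct points which alternate on $\Sone$. Distinct chords which do not cross can meet only in a common end.

We use two standard facts about the plane. First, two paths in $\BB$ must meet if their ends are four distinct points which alternate on $\Sone$. Second, each ray from an interior point of a compact convex set $P$ meets $\partial P$ in a single point, which depends continuously on the ray. In particular $(P,\partial P)$ is homeomorphic to $(\BB,\Sone)$.

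The {\it hull} of a non-empty open subset $A$ of $\Sone$ is the convex hull $P$ of $\ov A$. It is compact and is the closure of its interior. Its boundary consists of $\ov A$ and the {\it sides} of $P$, that is, the chords which join the two ends of a component of $\Sone\sm\ov A$. A chord which crosses a side of $P$ meets $\Int P$.

\begin{dfn}
A {\it lamination} is a family $\mathcal L$ of pairwise noncrossing chords, containing all one-point chords, such that
\[
L=\{(a,b):[a,b]\in\mathcal L\}
\]
is closed in $\Sone\times\Sone$. The union $K$ of its chords is compact and contains $\Sone$. The components of $\BB\sm K$ are called {\it gaps}. They are open in the plane, so there are countably many.
\end{dfn}

\begin{lmm}\label{lmm:gaps}
Let $\mathcal L$ be a lamination with union $K$, and let $g$ be a loop in a metric space $X$ with $g(a)=g(b)$ for all $[a,b]\in\mathcal L$. Define $F:K\to X$ to have the constant value $g(a)$ on each $[a,b]\in\mathcal L$. Then:
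\begin{itemize}
\item[(1)] $F$ is a well-defined continuous extension of $g$;
\item[(2)] every gap $Q$ is convex, and $F(\partial Q)=g(\ov Q\cap\Sone)$;
\item[(3)] the maps $F|\partial Q$ form a null family;
\item[(4)] if $F$ is extended continuously over each $\ov Q$, and these extensions form a null family, then the resulting map on $\BB$ is continuous.
\end{itemize}
\end{lmm}

\begin{proof}
(1) Two distinct chords of $\mathcal L$ which meet have a common end, so $F$ is well defined. The map $L\times[0,1]\to K$ sending $(a,b,t)$ to $(1-t)a+tb$ is a quotient map by compactness. Its composite with $F$ is the continuous map $(a,b,t)\mapsto g(a)$.

(2) For each nondegenerate $\ell\in\mathcal L$, the gap $Q$ lies in an open half-plane $\Pi_\ell$ bounded by the line through $\ell$. The set $\Int\BB\cap\bigcap_\ell\Pi_\ell$ is convex, contains $Q$ and misses $K$. Hence it equals $Q$.

A point $z\in\partial Q\sm\Sone$ lies on some $\ell=[a,b]\in\mathcal L$. The open segment $\ell\sm\{a,b\}$ meets no other chord of $\mathcal L$ and contains the point $z$ of $\ov Q$, so it lies in $\Pi_m$ for every nondegenerate $m\ne\ell$ in $\mathcal L$. Thus, for $q\in Q$, the interior of the triangle $qab$ lies in all the half-planes, including $\Pi_\ell$, and therefore in $Q$. So $a\in\ov Q\cap\Sone$ and $F(z)=g(a)$. Since $\partial Q\cap\Sone=\ov Q\cap\Sone$, this proves (2).

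(3) Given $\vep>0$, choose $\delta>0$ such that $\rho(g(a),g(b))<\vep$ whenever $|a-b|<\delta$. Suppose that $F|\partial Q$ has size greater than $2\vep$. By (2) there are $a,b\in\ov Q\cap\Sone$ with $\rho(g(a),g(b))>2\vep$. As $F(\partial Q)$ is connected, (2) also gives $c\in\ov Q\cap\Sone$ with $\rho(g(a),g(c))=\vep$, and then $\rho(g(b),g(c))>\vep$. The triangle $abc$ is inscribed in the unit circle, so its area is
\[
\tfrac14\,|a-b|\,|b-c|\,|c-a|\ \ge\ \delta^3/4 .
\]
Its interior lies in $Q$ by convexity. Since the gaps are disjoint, there are at most $4\pi/\delta^3$ such gaps.

(4) We need only consider a sequence $z_j$ converging to a point $z\in K$. Since $F$ is continuous on $K$ and on each $\ov Q$, passing to subsequences reduces us to the case where the $z_j$ lie in distinct gaps $Q_j$. Choose $w_j\in[z_j,z]\cap\partial Q_j$. Then $w_j\to z$ in $K$, so $F(w_j)\to F(z)$. Also $\rho(F(z_j),F(w_j))\to0$, because the extensions form a null family. Hence $F(z_j)\to F(z)$.
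\end{proof}

\section{Simply-connected case}

The next lemma supplies the $X$-coordinate of the null-homotopy.

\begin{lmm}\label{lmm:constant}
Let $g$ be a loop in a simply connected, locally simply connected metric space $X$. Let $A_i$ $(i\in I)$ be non-empty open subsets of $\Sone$ whose hulls $P_i$ have pairwise disjoint interiors. If $g$ is constant on each $A_i$, then $g$ has a continuous extension $F:\BB\to X$ which is constant on each $P_i$.
\end{lmm}

\begin{proof}
No side of any of the hulls meets the open set $\bigcup_i\Int P_i$. Consequently no two sides cross. Moreover $g$ takes equal values at the ends of each side. These three properties persist when we add all limits of sides and all one-point chords. We obtain a lamination to which Lemma~\ref{lmm:gaps} applies; let $F:K\to X$ be the map given there. Each $\Int P_i$ is a gap, since it is connected, misses $K$ and has its boundary in $K$. The map $F$ is constant on this boundary.

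It remains to fill the gaps. The set $Z=g(\Sone)$ is compact and locally path-connected, being a quotient of $\Sone$. Let $\vep>0$. Every $y\in Z$ has a path-connected open neighborhood in $Z$ whose loops based at $y$, and hence all of whose loops, are null-homotopic in the $\vep$-ball about $y$ in $X$. Taking a Lebesgue number of this cover of $Z$, we see that every sufficiently small loop in $Z$ has an extension over $\BB$ of size at most $2\vep$.

List the gaps as $Q_1,Q_2,\dots$. Each $\ov{Q_k}$ is a disk and $X$ is simply connected, so $F|\partial Q_k$ extends over $\ov{Q_k}$. Choose an extension whose size is within $1/k$ of the infimum of the possible sizes, and choose the constant one if $F|\partial Q_k$ is constant. By Lemma~\ref{lmm:gaps}(3) and the preceding paragraph, these extensions form a null family. Lemma~\ref{lmm:gaps}(4) now gives the required map.
\end{proof}

In \cite{E:wild} the pattern of cancellation in a loop is reconstructed from its word. Here we read it off from a null-homotopy in $\HH$, so the loop needs no preliminary normalization.

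\begin{thm}[Eda]\label{thm:main}
Suppose that $D$ is a countable dense subset of a simply connected, locally simply connected metric space $X$. Then
\[
\sigma_*:\pi_1(E(X,D),x)\to\pi_1(\HH,o)
\]
is injective for every $x\in X$. Thus $\pi_1(E(X,D),x)$ embeds in the Hawaiian earring group.
\end{thm}

\begin{proof}
Let $f=(g,h):\Sone\to E(X,D)\subseteq X\times\HH$ be a loop such that $h=\sigma\circ f$ has a continuous extension $G:\BB\to\HH$. We must extend $f$ over $\BB$.

The components of $G^{-1}(\HH\sm\{o\})$ are open in $\BB$ and path-connected. Let $V_i$ $(i\in I)$ be those which meet $\Sone$, let $A_i=V_i\cap\Sone$, and let $P_i$ be the hull of $A_i$. By connectedness, $G(V_i)\subseteq C_{n(i)}\sm\{o\}$ for some $n(i)$. Since $f$ takes its values in $E(X,D)$, we have $g=d_{n(i)}$ on $A_i$. Outside $\bigcup_iA_i$ we have $h=o$.

\smallskip
{\it The first coordinate.}
Let $i\ne j$. Two points of $A_i$ cannot alternate with two points of $A_j$, for the pairs are joined by paths in the disjoint sets $V_i$ and $V_j$. So $A_j$ lies in a single component of $\Sone\sm A_i$. This component is a closed arc, and $P_i$ and $P_j$ lie in opposite closed half-planes of the line through its ends. Hence the hulls have pairwise disjoint interiors. By Lemma~\ref{lmm:constant}, $g$ has a continuous extension $F:\BB\to X$ with $F=d_{n(i)}$ on each $P_i$.

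\smallskip
{\it The second coordinate.}
Let $G_i:\BB\to C_{n(i)}$ equal $G$ on $V_i$ and $o$ elsewhere. It is continuous because $G=o$ on $\ov{V_i}\sm V_i$. For $\vep>0$, the compact set $\{z:\rho(G(z),o)\ge\vep\}$ is covered by the disjoint open components of $G^{-1}(\HH\sm\{o\})$, so it meets only finitely many of them. Hence the $G_i$ form a null family.

Fix $p_i\in\Int P_i$ and define a continuous map $\theta_i:\BB\to\BB$ as follows. If a ray from $p_i$ meets $\partial P_i$ at $u$ and $\Sone$ at $v$, then $\theta_i$ stretches $[p_i,u]$ linearly onto $[p_i,v]$ and sends $[u,v]$ to $v$. This map fixes $\Sone$ pointwise. It sends $\BB\sm P_i$ into $\Sone\sm P_i$, where $G_i=o$. Put
\[
H_i=G_i\circ\theta_i,\qquad W_i=\{z\in\BB:H_i(z)\ne o\}.
\]
Then $W_i\subseteq P_i$, $W_i\cap\Sone=A_i$, and $H_i=h$ on $A_i$. The $W_i$ are pairwise disjoint, since they are open in $\BB$ and the $P_i$ have disjoint interiors.

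Define $H:\BB\to\HH$ to be $H_i$ on each $W_i$ and $o$ elsewhere. Then $H$ extends $h$ and is continuous at the points of $\bigcup_iW_i$. At any other point $z$, every $H_i$ has the value $o$. Given $\vep>0$, all but finitely many $H_i$ map the whole disk into the $\vep$-ball about $o$, and the remaining ones map a neighborhood of $z$ into it. So $H$ is continuous at $z$ too.

\smallskip
The map $(F,H):\BB\to X\times\HH$ is a continuous extension of $f$. If $H(z)\ne o$, then $z\in W_i\subseteq P_i$ for some $i$, and so $(F(z),H(z))\in\{d_{n(i)}\}\times C_{n(i)}$. Therefore its image lies in $E(X,D)$, and $f$ is null-homotopic there.
\end{proof}

The group $\pi_1(\HH,o)$ is isomorphic to the free $\sigma$-product of copies of $\mathbb Z$, one for each circle \cite[Theorem A.1]{E:free}. This turns the last assertion of the theorem into the form stated in \cite{E:wild}. The isomorphism played no part in the proof.

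\begin{rmk}
Local simple connectivity was used only to fill small gaps by small disks in Lemma~\ref{lmm:constant}. It cannot be dropped; see \cite[Remark 3.7]{E:wild}.

On the other hand, the proof used neither the density of $D$ nor any special property of circles. Let $X$ be as in the theorem, let $(Y,o)$ be any pointed metric space, and let $\varphi:Y\sm\{o\}\to X$ be locally constant. Then the projection
\[
(X\times\{o\})\cup\{(\varphi(y),y):y\in Y\sm\{o\}\}\longrightarrow Y
\]
is injective on fundamental groups. Indeed, the proof applies with $G(V_i)\cup\{o\}$ in place of $C_{n(i)}$, and with the constant value of $\varphi\circ G$ on $V_i$ in place of $d_{n(i)}$. In particular, attaching a shrinking sequence of Hawaiian earrings to $X$ also gives a subgroup of the Hawaiian earring group, so the contrary comment in \cite[Remark 1.1]{E:wild} does not hold for shrinking copies.
\end{rmk}

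\end{document}
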